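\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\Gr{{\mathbb G}}
\def\Part{{\mathcal P}}\def\Li{{\mathcal L}}\def\Ni{{\mathcal N}}
\def\Hc{{\mathcal H}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}
\def\Hom{{\rm Hom}}\def\Mor{{\rm Mor}}\def\lr{{\rm lr}}
\def\im{\operatorname{im}}
\def\kb{{\odot_0}}

\begin{document}
\title{Multiplicity one for eigencones in type A, B and C:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ressayre described the minimal inequalities of the eigencones of type A, B
and C by an induction that uses no cohomology. We give a short proof of
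this result. When a Schubert problem has a unique solution, the Pl\"ucker
vector of that solution is a covariant of the flags, and its weight forces
certain spaces of filtered linear maps to vanish. Conversely, this
vanishing implies uniqueness. Types B and C are treated together.
\end{abstract}

\section{Introduction}

\para
Horn's problem asks for the possible spectra of three Hermitian matrices
with sum zero. We recall the answer in its integral form.

Let $\xi=(\lambda,\mu,\nu)$ be a triple of non-increasing sequences of $n$
integers. Write $|\xi|$ for the sum of its $3n$ entries, and
$$\lr(\xi)=\dim(V_\lambda\otimes V_\mu\otimes V_\nu)^{\GL_n}$$
for its Littlewood-Richardson coefficient. The set $\Part(r,n)$ of
$r$-element subsets of $[1;n]$ indexes the Schubert classes $\sigma_I$ of
the Grassmannian $\Gr(r,n)$, with $\sigma_{[1;r]}=[{\rm pt}]$. Let
$c_{IJK}$ be the coefficient of $[{\rm pt}]$ in
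$\sigma_I\sigma_J\sigma_K$, and let $\Hc_n$ be the set of triples
$\gamma=(I,J,K)\in\Part(r,n)^3$, for $0<r<n$, with $c_{IJK}=1$. We denote
by $\xi_\gamma=(\lambda_I,\mu_J,\nu_K)$ the triple of subsequences indexed
by $\gamma$, and by $\xi_{\gamma^c}$ the complementary triple. The works of
Klyachko \cite{Kly}, Knutson-Tao \cite{KT} and Belkale \cite{Bel01} give:

\begin{theo}\label{th:Horn}
We have $\lr(\xi)\neq0$ if and only if $|\xi|=0$ and $|\xi_\gamma|\leq0$
for all $\gamma\in\Hc_n$.
\end{theo}

\para
For a compact connected semisimple group with complexification $G$, the
{\it eigencone} is the set of triples $(h_1,h_2,h_3)$ in the Weyl chamber
whose adjoint orbits contain three elements with sum zero. Belkale and
Kumar \cite{BK06} described it using a deformation $\kb$ of the cup
product, and Ressayre \cite{Res10} proved that their description is
minimal. In type A, minimality is due to Knutson-Tao-Woodward \cite{KTW}.

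\begin{theo}\label{th:BKR}
In the product of three Weyl chambers, the eigencone is defined by the
inequalities $\omega_P(u^{-1}h_1+v^{-1}h_2+w^{-1}h_3)\leq0$. Here $P$ runs
over the standard maximal parabolic subgroups, $\omega_P$ is the
corresponding fundamental weight, and the classes
$\sigma_u=[\overline{BuP/P}]$, $\sigma_v$, $\sigma_w$ satisfy
\begin{equation}\label{eq:one}
\sigma_u\,\kb\,\sigma_v\,\kb\,\sigma_w=[{\rm pt}].
\end{equation}
None of these inequalities is redundant.
\end{theo}

\para
The main result of \cite{Res} is an {\bf inductive, cohomology free test
for condition \eqref{eq:one} in type A, B and C}. It has two parts. The
first is an algorithm that decides whether $\lr(\xi)$ is $0$, $1$ or at
least $2$ (Theorem~\ref{th:algo} below). The second concerns three Schubert
classes of a symplectic or odd orthogonal Grassmannian, whose codimensions
add up to its dimension. It states that
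$$
\sigma_I\,\kb\,\sigma_J\,\kb\,\sigma_K=[{\rm pt}]
\quad\Longleftrightarrow\quad
c_{I_0J_0K_0}=c_{I_2J_2K_2}=1
$$
for two explicit triples in ordinary Grassmannians (Theorem~\ref{th:BC}).
We prove both parts. Theorem~\ref{th:BKR} turns them into a description of
the eigencones, but it plays no role in their proofs.

\para
In \cite{Res}, the second part is proved in type C, and type B is left to
the reader. That proof uses Theorem~\ref{th:BKR}, results on the faces of
codimension one and two, the Kempf-Ness correspondence, the nonvanishing
criterion and the comparison of eigencones of \cite{BK10}, two product
formulas for structure constants, and Sottile's transversality theorem
\cite{Sot}, which rests on \cite{MTV}.

Our proof of the second part uses none of these. It needs {\bf Kleiman's
transversality theorem, Zariski's main theorem, the list of line bundles on
a flag variety, and a count of the zeros of a Wronskian}. It comes from the
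following observation. A Littlewood-Richardson coefficient is nonzero when
there is no nonzero filtered map $A\to B$ for {\it some} pair of suitably
filtered spaces. It equals one when there is none for {\it every} pair in a
product of two dense open sets. The same criterion gives the properties of
these coefficients that the algorithm needs, apart from
Theorem~\ref{th:Horn}, which we quote as \cite{Res} does.

\para
Several ideas are borrowed. Applying Zariski's main theorem to the
universal Schubert intersection, in order to move divisors and sections to
the variety of flags, is the method of \cite{Res10,BKR,BKi}. Our
Proposition~\ref{prop:weight} replaces the existence of regular points on a
facet, which is proved by this method in \cite{Res10}. The maps
$M_1\to V/M_2$ attached to two solutions of a Schubert problem come from
\cite{Bel04}; see also \cite{DSW}. Our inequalities on subspaces are
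stability conditions in the sense of \cite{King,Kly}, and the passage from
$S$ to $S\cap S^\perp$ is classical for orthogonal bundles. The three lemmas
are known statements, credited where they occur. What appears to be new is
to read the stability condition off the Pl\"ucker vector of the solution,
and to deduce both theorems from the resulting criterion,
Proposition~\ref{prop:crit}.

\para
Section~\ref{sec:flags} sets up Schubert calculus in terms of filtered
spaces. Section~\ref{sec:one} proves the criterion, and
Section~\ref{sec:algo} applies it to the algorithm.
Sections~\ref{sec:levi} and~\ref{sec:BC} treat types B and C. They do not
depend on Section~\ref{sec:algo}.

\section{Flags and filtrations}\label{sec:flags}

\para{\bf Filtered spaces.}
A {\it filtered space} is a finite dimensional complex vector space $A$
with three filtrations
$$0=A^s_0\subset A^s_1\subset\cdots\subset A^s_N=A\qquad(s=1,2,3).$$
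Subspaces, quotients, subquotients and direct sums carry the induced
filtrations. Let $\Hom_s(A,B)$ be the space of linear maps that respect the
$s$-th filtration, and set $\Mor(A,B)=\bigcap_s\Hom_s(A,B)$.

Let $a=\dim A$. If every $A^s_i/A^s_{i-1}$ has dimension at most one, the
{\it shape} of $A$ is the triple $\alpha\in\Part(a,N)^3$ given by
$\alpha^s=\{i:A^s_i\neq A^s_{i-1}\}$. A space of given shape is just a
space with three complete flags. By an {\it open set of spaces of shape
$\alpha$} we mean a $\GL_a$-stable open set of triples of flags in $\CC^a$.

Let $A$ and $B$ have dimensions $a,b$ and {\it disjoint} shapes
$\alpha,\beta$, meaning that $\alpha^s\cap\beta^s=\emptyset$ for all $s$.
Then $\Mor(A,B)$ is the kernel of
$$D_{A,B}:\Hom(A,B)\longrightarrow\bigoplus_s\Hom(A,B)/\Hom_s(A,B).$$
The dimension of the source minus that of the target is
$$
\chi(\alpha,\beta)=ab-\sum_s\#\{(i,j)\in\alpha^s\times\beta^s:\ i<j\}.
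$$
In particular, $\Mor(A,B)=0$ implies $\chi(\alpha,\beta)\leq0$.

\para{\bf Weights.}\label{par:weights}
A {\it weight} $\theta$ is a triple of sequences
$\theta^s_1\geq\cdots\geq\theta^s_N$ of rational numbers. For any filtered
space $A$, set
$$
\theta(A)=\sum_{s,i}\theta^s_i\dim(A^s_i/A^s_{i-1})
=\sum_s\Big(\theta^s_N\dim A+\sum_{i<N}(\theta^s_i-\theta^s_{i+1})\dim A^s_i\Big).
$$
If $f\in\Mor(A,B)$, then $\dim A^s_i\leq\dim(\ker f)^s_i+\dim(\im f)^s_i$,
with equality for $i=N$. Here $\im f$ is filtered as a subspace of $B$.
Hence
\begin{equation}\label{eq:ker}
\theta(A)\leq\theta(\ker f)+\theta(\im f).
\end{equation}
We say that $\theta$ {\it separates} $(A,B)$ if
$$
\theta(S)<\theta(A)\ \text{ for all subspaces }S\subsetneq A,
\qquad
\theta(S)\leq0\ \text{ for all subspaces }S\subset B.
$$
By \eqref{eq:ker}, a separated pair satisfies $\Mor(A,B)=0$.

\para{\bf Schubert problems.}\label{par:Schub}
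Let $V=\CC^N$. Let $G$ be $\GL(V)$ (type A), $\SO(V)$ with $N=2n+1$
(type B), or $\Sp(V)$ with $N=2n$ (type C). Let $G/P$ be the variety of
$r$-dimensional subspaces $M\subset V$, and let $X$ be the variety of
triples $x=(E^1_\bullet,E^2_\bullet,E^3_\bullet)$ of complete flags of $V$.
In types B and C, we require $M$ and the flags to be isotropic:
$M\subset M^\perp$ and $(E^s_i)^\perp=E^s_{N-i}$.

A point $x\in X$ makes $V$ a filtered space. The $M\in G/P$ of shape
$\alpha=(I,J,K)$ then form the intersection of the three Schubert cells
indexed by $I$, $J$ and $K$. We call $\alpha$ {\it balanced} if the
codimensions of these cells add up to $\dim G/P$. In that case we define
$d_\alpha$ by $\sigma_I\sigma_J\sigma_K=d_\alpha[{\rm pt}]$ in
${\rm H}^*(G/P)$. Otherwise we set $d_\alpha=0$.

For balanced $\alpha$, consider
$$Y^\circ=\{(x,M)\in X\times G/P:\ M\text{ has shape }\alpha\},$$
its closure $Y$, and the projection $\pi:Y\to X$. The variety $Y^\circ$ is
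a homogeneous bundle over $G/P$ whose fibre is a product of three
$P$-orbits. So $Y$ is irreducible, of dimension $\dim X$. A point
$(x,M)\in Y^\circ$ is {\it transverse} if the tangent spaces at $M$ of the
three cells have zero intersection. Kleiman's theorem \cite{Kle} says that
general translates of Schubert cells meet transversally. It has the
following standard consequences.

\begin{itemize}
\item[(K1)] The general fibre of $\pi$ has $d_\alpha$ points. Since
$\dim Y=\dim X$, it lies in any prescribed dense open subset of $Y$.
\item[(K2)] A transverse point exists if and only if $d_\alpha\neq0$.
\end{itemize}

We call $(x,M)\in Y^\circ$ {\it split} if the filtered space $V$ is a
direct sum $M\oplus W$ in type A, or $M\oplus W\oplus M'$ with $M'$
isotropic and $W=(M+M')^\perp$ in types B and C.

\para{\bf The coefficients $c(\alpha,\beta)$.}
Let $\alpha,\beta$ be disjoint shapes of dimensions $a,b$. Renumber each
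$\alpha^s\cup\beta^s$ increasingly as $[1;a+b]$. This affects neither
$\Mor$, nor $\chi$, nor the existence of a separating weight. It turns
$\alpha$ into a triple $(I,J,K)\in\Part(a,a+b)^3$, and we set
$c(\alpha,\beta)=c_{IJK}$. This triple is balanced exactly when
$\chi(\alpha,\beta)=0$.

In type A, the tangent space of the $s$-th cell at $M$ is $\Hom_s(M,V/M)$.
Moreover, every pair $(A,B)$ occurs as $(M,V/M)$, with $V=A\oplus B$. So,
when $\chi(\alpha,\beta)=0$, (K2) reads
\begin{equation}\label{eq:nonzero}
c(\alpha,\beta)\neq0\iff\Mor(A,B)=0\text{ for some $A,B$ of shapes }\alpha,\beta.
\end{equation}
This vanishing is an open condition on the pair $(A,B)$.

\para{\bf Nonspecial flags.}
A triple of complete flags in $\CC^a$ is {\it nonspecial} if, in every
$\Gr(k,a)$, any three Schubert varieties that meet for this triple meet for
all triples of flags. We use this as follows. Let $A$ and $A_0$ have the
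same shape, let $A$ be nonspecial, and let $S\subset A$ be a subspace. Then
some $S_0\subset A_0$ of the same dimension satisfies
$\dim(S_0)^s_i\geq\dim S^s_i$ for all $s,i$. Thus
\begin{equation}\label{eq:nonspecial}
\dim S_0=\dim S\quad\text{and}\quad\theta(S_0)\geq\theta(S)
\text{ for every weight }\theta.
\end{equation}
The next lemma is due to Belkale-Kumar \cite{BK10}. We recall the
elementary proof noted in \cite{Sot}, which uses an argument of
Eisenbud-Harris \cite{EH}.

\begin{lemma}\label{lem:wronski}
The nonspecial triples form a dense open set, which is preserved by
duality. If $\CC^a$ has a symplectic form, or if $a$ is odd and $\CC^a$ has
a nondegenerate symmetric form, this set contains a triple of isotropic
flags.
\end{lemma}

\begin{proof}
There are finitely many triples of Schubert conditions, and each has a
solution on a closed set of triples of flags. This gives openness. Taking
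annihilators gives the assertion on duality.

Identify $\CC^a$ with the binary forms of degree $a-1$. For $p\in\PP^1$,
let $E_i(p)$ consist of the forms vanishing to order at least $a-i$ at $p$.
The $\SL_2$-invariant bilinear form is symplectic for even $a$ and
symmetric for odd $a$. It pairs opposite weight spaces, so the flags
$E_\bullet(p)$ are isotropic. It remains to see that the flags at
$0,1,\infty$ form a nonspecial triple.

The Wronskian of a $k$-dimensional subspace is a nonzero binary form of
degree $k(a-k)$. If the subspace lies in the cell $I$ for $E_\bullet(p)$,
its Wronskian vanishes at $p$ to order $\sum_{i\in I}(a-i)-\binom k2$,
which is the codimension of the cell. Suppose that three Schubert varieties
at $0,1,\infty$, of total codimension $\kappa$, have a nonempty
intersection of dimension $e$. Schubert divisors are ample, so some point
of this intersection also lies on the Schubert divisors at $e$ further
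points of $\PP^1$. Counting the zeros of its Wronskian gives
$\kappa+e\leq k(a-k)$. So the intersection has the expected dimension, and
the product of the three classes is represented by a nonzero effective
cycle. This product is therefore nonzero, and the three varieties meet for
all flags.
\end{proof}

\section{Multiplicity one}\label{sec:one}

\para{\bf Line bundles.}
Let $\theta$ be a weight. In types B and C, put $\bar i=N+1-i$ and require
$\theta^s_{\bar i}=-\theta^s_i$. For integral $\theta$, let $\Li_\theta$ be
the $G$-linearized line bundle on $X$ with fibre
$$\bigotimes_{s,i}(E^s_i/E^s_{i-1})^{\otimes(-\theta^s_i)},$$
where $i\leq N$ in type A, and $i\leq n$ in types B and C. By the
Borel-Weil theorem, every $G$-linearized line bundle on $X$ with a nonzero
section is some $\Li_\theta$. In type A, twisting the linearization by a
character adds a constant to $\theta^1$. In type B, one must allow
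half-integers and read the statement on the squares of the bundles. This
does not affect the computation below.

\para{\bf The weight of a unique solution.}
The following proposition holds in all three types.

\begin{prop}\label{prop:weight}
Assume that $d_\alpha=1$, and let $y=(x,M)$ be a split transverse point.
Then there is a weight $\theta$ such that
$$
\theta(M)=\dim M\qquad\text{and}\qquad
\theta(S)\leq\dim(S\cap M)\ \text{ for every subspace }S\subset V.
$$
In particular, $\theta$ separates $(M,B)$ for every subspace $B\subset V$
with $B\cap M=0$.
\end{prop}

\begin{proof}
By (K1), the projective morphism $\pi$ is birational. Let $X'$ be the
$G$-stable open set on which $\pi^{-1}$ is regular. Since $X$ is smooth,
$X\setminus X'$ has codimension at least two. The transverse point $y$ is
isolated in its fibre, so Zariski's main theorem gives $x\in X'$.

Composing $\pi^{-1}$ with the Pl\"ucker map gives an equivariant morphism
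$X'\to\PP(\bigwedge^rV)$. Let $\Li$ be the pullback of ${\mathcal O}(1)$.
The tautological inclusion $\Li^{-1}\to\bigwedge^rV$ is a nowhere vanishing
invariant section $F$ of $\Li\otimes\bigwedge^rV$ on $X'$. The bundle
$\Li$, its linearization and $F$ all extend across $X\setminus X'$. Since
$F\neq0$, we have $\Li=\Li_\theta$ for a weight $\theta$.

The relation $F(x_1)\in\Li_{x_1}\otimes\bigwedge^rM_1$ holds for general
$(x_1,M_1)\in Y$, hence for all. So $F$ defines an invariant section of the
line bundle $\Ni$ on $Y$ with these fibres, and $F(y)\neq0$.

Let $S\subset V$ be a subspace, which in types B and C we first assume
isotropic. We choose a one parameter subgroup $\tau$ of $G$ as follows. In
type A, $\tau(t)$ acts by $t$ on $S$ and by $1$ on a complement. In types B
and C, choose an isotropic complement $S'$ of $S^\perp$, and let $\tau(t)$
act by $t$, $1$, $t^{-1}$ on $S$, $(S+S')^\perp$, $S'$. The point
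$y_0=\lim_{t\to0}\tau(t)y$ of $Y$ is obtained by replacing $M$ and each
$E^s_i$ by its associated graded space, for $S\subset V$ or for
$S\subset S^\perp\subset V$ respectively.

Thus $\tau(t)$ acts on the $i$-th quotient of the $s$-th limit flag by $t$
if $S^s_\bullet$ jumps at $i$. In types B and C it acts by $t^{-1}$ if
$S^s_\bullet$ jumps at $\bar i$. In all other cases it acts trivially. So it
acts on the fibre $\Ni_{y_0}$ by $t^w$, where
$$
w=-\theta(S)+\dim(M\cap S)-
\begin{cases}
0&\text{in type A,}\\
\dim\big(M/(M\cap S^\perp)\big)&\text{in types B and C.}
\end{cases}
$$
The vector $F(y)$ is nonzero, and $\tau(t)F(y)=F(\tau(t)y)$ has a limit as
$t\to0$. Hence $w\geq0$, which gives $\theta(S)\leq\dim(S\cap M)$. For
$S=M$, the splitting provides a $\tau$ that fixes $y$. It then fixes
$F(y)$, so $w=0$ and $\theta(M)=\dim M$.

Finally, let $S$ be an arbitrary subspace in type B or C. The space
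$S^\perp$ jumps at $i$ exactly when $S$ does not jump at $\bar i$, so
$\theta(S^\perp)=\theta(S)$. Put $R=S\cap S^\perp$. Inequality
\eqref{eq:ker} for the sum map $S\oplus S^\perp\to V$ gives
$$2\theta(S)\leq\theta(R)+\theta(R^\perp)=2\theta(R).$$
Since $R$ is isotropic, $\theta(S)\leq\dim(R\cap M)\leq\dim(S\cap M)$.
\end{proof}

\para{\bf The criterion.}
The next statement should be compared with \eqref{eq:nonzero}.

\begin{prop}\label{prop:crit}
Let $\alpha,\beta$ be disjoint shapes with $\chi(\alpha,\beta)=0$. Let $A$
and $B$ range over the spaces of shapes $\alpha$ and $\beta$. The following
conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $c(\alpha,\beta)=1$.
\item[\rm(b)] Some pair $(A,B)$ is separated by a weight.
\item[\rm(c)] $\Mor(A,B)=0$ whenever $A$ and $B$ are nonspecial.
\item[\rm(d)] There are nonempty open sets $U$ and $U'$ such that
$\Mor(A,B)=0$ for all $A\in U$ and all $B\in U'$.
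\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By \eqref{eq:nonzero}, there is a pair with
$\Mor(A,B)=0$. Then $A\subset A\oplus B$ is a split transverse point in
type A, and Proposition~\ref{prop:weight} applies.

(b)$\Rightarrow$(c). The number $\theta(A)$ depends only on $\alpha$. So by
\eqref{eq:nonspecial}, a weight that separates one pair separates every
nonspecial pair.

(c)$\Rightarrow$(d) follows from Lemma~\ref{lem:wronski}.

(d)$\Rightarrow$(a). By \eqref{eq:nonzero}, $c(\alpha,\beta)\geq1$. The
conditions $M\in U$ and $V/M\in U'$ define a nonempty open subset of
$Y^\circ$. By (K1), they hold at all points of a general fibre of $\pi$. If
$M_1$ and $M_2$ belong to such a fibre, the natural map $M_1\to V/M_2$ lies
in $\Mor(M_1,V/M_2)=0$. Hence $M_1=M_2$.
\end{proof}

\section{The algorithm}\label{sec:algo}

\para{\bf Description.}
Let $\xi=(\xi^1,\xi^2,\xi^3)$ be a triple of non-increasing sequences of
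$n$ integers. A {\it descent} of $\xi^s$ is an index $j$ with
$\xi^s_j>\xi^s_{j+1}$. Let $Z_\xi$ be the product of three partial flag
varieties of $\CC^n$, where the dimensions in the $s$-th factor are the
descents of $\xi^s$. Ressayre's procedure is the following. It stops as
soon as it has an answer.

\begin{enumerate}
\item If $|\xi|\neq0$, answer $0$. Otherwise, if $n=1$, answer $1$.
\item Run through the $\gamma\in\Hc_n$ in any order. If $|\xi_\gamma|>0$,
answer $0$. If $|\xi_\gamma|=0$, answer
$\min\big(2,\lr(\xi_\gamma)\,\lr(\xi_{\gamma^c})\big)$.
\item Answer $1$ if $\GL_n$ has a dense orbit in $Z_\xi$, and $2$ if not.
\end{enumerate}

The test on $|\xi|$ is left implicit in \cite{Res} when $n>1$. Step 2 only
needs the values of $\min(2,\lr)$ in ranks smaller than $n$, which are
obtained recursively. This includes the test for membership in $\Hc_n$,
because
$$
c_{IJK}=\lr\big(\lambda^I,\lambda^J,\lambda^K-2(n-r)(1,\dots,1)\big),
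\qquad\lambda^I=(i_r-r,\dots,i_1-1),
$$
for $I=\{i_1<\cdots<i_r\}$. Step 3 asks for the generic rank of the
infinitesimal action on $Z_\xi$, which is a finite computation. In
\cite{Res} it is carried out with the quiver algorithm of \cite{DW02}. The
choice of method does not matter here.

\begin{theo}[Ressayre]\label{th:algo}
The procedure answers $\min(2,\lr(\xi))$.
\end{theo}

\para{\bf Two properties of the coefficients.}
Assume $|\xi|=0$, and choose an integer $u$ larger than all the
$|\xi^s_j|$. Set
$$
\alpha^s=\{j+2u-\xi^s_j:\ 1\leq j\leq n\},\qquad
\beta^s=[1;n+3u]\setminus\alpha^s.
$$
The $j$-th element of $\alpha^s$ is followed by $u+\xi^s_j$ elements of
$\beta^s$. So $\chi(\alpha,\beta)=0$, and the classical identification of
the structure constants of Grassmannians with tensor product multiplicities
\cite[\S9.4]{Ful} gives $c(\alpha,\beta)=\lr(\xi)$.

The first assertion below is Fulton's conjecture, proved in \cite{KTW}. The
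second is a weak form of the factorization theorem of \cite{KTT,DW11}. We
deduce both from Section~\ref{sec:one}.

\begin{lemma}\label{lem:LR}
Assume $|\xi|=0$.
\begin{itemize}
\item[\rm(1)] If $\lr(\xi)=1$, then $\lr(k\xi)=1$ for all $k\geq1$.
\item[\rm(2)] If $\gamma\in\Hc_n$ and $|\xi_\gamma|=0$, then
$\min(2,\lr(\xi))=\min\big(2,\lr(\xi_\gamma)\,\lr(\xi_{\gamma^c})\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:crit}, some weight $\theta$ separates a pair
$(A,B)$ of shapes $\alpha,\beta$. Let $S\subset B^{\oplus k}$. Applying
\eqref{eq:ker} to the projection of $S$ on the last summand, we get
$\theta(S)\leq0$ by induction on $k$. So $\theta$ separates
$(A,B^{\oplus k})$.

The shapes attached to $k\xi$ and $ku$ arise from $\alpha,\beta$ by
replacing each index of $\beta^s$ with $k$ consecutive indices. Give the
new indices the weight of the index they replace, and refine the
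filtrations of $B^{\oplus k}$ to complete flags. No value $\theta(S)$
changes, so Proposition~\ref{prop:crit} gives $\lr(k\xi)=1$.

(2) The triple $\gamma$ divides $\alpha$ into two shapes
$\alpha_1,\alpha_2$, with $\chi(\alpha_i,\beta)=0$. Put $c=c(\alpha,\beta)$
and $c_i=c(\alpha_i,\beta)$, so that $c_1=\lr(\xi_\gamma)$ and
$c_2=\lr(\xi_{\gamma^c})$. Suppose that $A_1\subset A$ has shape
$\alpha_1$, and let $A_2=A/A_1$. Since a single filtration splits, the
sequences
$$0\to\Hom_s(A_2,B)\to\Hom_s(A,B)\to\Hom_s(A_1,B)\to0$$
are exact. So $D_{A,B}$ is block triangular, with square diagonal blocks
$D_{A_i,B}$, and
\begin{equation}\label{eq:block}
\Mor(A,B)=0\iff\Mor(A_1,B)=\Mor(A_2,B)=0.
\end{equation}
By (K1) for $\gamma$, a general $A$ contains such an $A_1$ with $A_1$ and
$A_2$ nonspecial. Therefore $c\neq0$ implies $c_1c_2\neq0$, by
\eqref{eq:nonzero} and \eqref{eq:block}. Likewise $c_1=c_2=1$ implies
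$c=1$, by conditions (c) and (d) of Proposition~\ref{prop:crit}.

Conversely, assume $c_1c_2\neq0$. General $A_1,A_2,B$ satisfy
$\Mor(A_1\oplus A_2,B)=0$, so $c\neq0$. If $c=1$,
Proposition~\ref{prop:weight} gives a weight that separates
$(A_1\oplus A_2,B)$. Since $\theta$ is additive on direct sums, it
separates each $(A_i,B)$. Hence $c_1=c_2=1$.
\end{proof}

\para{\bf Proof of Theorem~\ref{th:algo}.}
We use induction on $n$. An answer given in Step 1 or 2 is correct by
Theorem~\ref{th:Horn} and Lemma~\ref{lem:LR}(2). Suppose that Step 3 is
reached. Then $|\xi|=0$ and $|\xi_\gamma|<0$ for all $\gamma\in\Hc_n$, so
$\lr(\xi)\geq1$.

By the Borel-Weil theorem, a linearized line bundle on $Z_\xi$ with a
nonzero section is of the form $\Li_\eta$, where each $\eta^s$ is
non-increasing and has its descents among those of $\xi^s$. Its invariant
sections form a space of dimension $\lr(\eta)$. If there is a dense orbit,
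two invariant sections of $\Li_\xi$ are proportional, so $\lr(\xi)=1$.

If there is no dense orbit, Rosenlicht's theorem gives a nonconstant
invariant rational function on $Z_\xi$. Its polar divisor is invariant, so
the function is a ratio of two invariant sections of some $\Li_\eta$. Thus
$\lr(\eta)\geq2$ and $|\eta|=0$. For large $k$, the sequences of
$k\xi-\eta$ are non-increasing and satisfy the inequalities of
Theorem~\ref{th:Horn}, because $\xi$ satisfies them strictly. So
$\Li_{k\xi-\eta}$ has a nonzero invariant section. Multiplication by this
section shows that $\lr(k\xi)\geq\lr(\eta)\geq2$. By Lemma~\ref{lem:LR}(1),
$\lr(\xi)\geq2$. \qed

\section{Levi-movability}\label{sec:levi}

\para{\bf Isotropic subspaces.}\label{par:iso}
From now on $G$ has type B or C, and $1\leq r\leq n$. The Schubert classes
of $G/P$ are indexed by the $I\in\Part(r,N)$ with $I\cap\bar I=\emptyset$.
Let $\alpha=(I,J,K)$ be a triple of such sets, and put
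$$
\bar\alpha=(\bar I,\bar J,\bar K),\qquad
\beta^s=[1;N]\setminus(\alpha^s\cup\bar\alpha^s).
$$
Let $M\in G/P$ have shape $\alpha$. Then $M^\perp/M$ has shape $\beta$, and
its flags are isotropic. The space $V/M^\perp\simeq M^*$ has shape
$\bar\alpha$, and its flags are dual to those of $M$. Conversely, any three
flags on $M$ and any three isotropic flags on $W=M^\perp/M$ come from a
split point, namely $M\subset M\oplus W\oplus M^*$.

The tangent space $T\subset\Hom(M,V/M)$ of $G/P$ at $M$ contains
$T'=\Hom(M,M^\perp/M)$. The quotient $T/T'$ is $S^2M^*$ in type C and
$\bigwedge^2M^*$ in type B. The tangent space of the $s$-th cell is
$T_s=T\cap\Hom_s(M,V/M)$. These standard facts can be read in a basis
adapted to the form, to $M$ and to $E^s_\bullet$; see also \cite{BK10}.
Counting matrix entries in such a basis, we find that $\alpha$ is balanced
if and only if
\begin{equation}\label{eq:bal}
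\chi(\alpha,\beta)+\tfrac12\big(\chi(\alpha,\bar\alpha)\pm\delta\big)=0,
\qquad\text{where }\ \delta=r-\sum_s\#\{i\in\alpha^s:\ i<\bar i\}.
\end{equation}
The sign is $+$ in type C and $-$ in type B.

\para{\bf The Belkale-Kumar coefficients.}
A balanced triple is {\it Levi-movable} \cite{BK06} if the three Schubert
cells, shifted by the Weyl group to pass through the base point, have
translates under the Levi subgroup that are transverse at this point. The
Levi subgroup is the stabilizer of a decomposition $M\oplus W\oplus M'$,
and these translates are the cells of the flags compatible with the
decomposition. So {\it $\alpha$ is Levi-movable if and only if there is a
split transverse point}.

By definition, $\sigma_I\,\kb\,\sigma_J\,\kb\,\sigma_K=d^\kb_\alpha[{\rm pt}]$,
where $d^\kb_\alpha=d_\alpha$ if $\alpha$ is Levi-movable, and
$d^\kb_\alpha=0$ otherwise. The following case of the numerical criterion
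of \cite{BK06,RR} is needed only for condition (ii) of
Theorem~\ref{th:BC}.

\begin{lemma}\label{lem:levi}
If $\alpha$ is balanced and $\chi(\alpha,\beta)=0$, then
$d^\kb_\alpha=d_\alpha$.
\end{lemma}

\begin{proof}
We may assume $d_\alpha\neq0$. At a transverse point, the isomorphism
$T\to\bigoplus_sT/T_s$ induces maps
$$
T'\to\bigoplus_sT'/(T'\cap T_s)\qquad\text{and}\qquad
T/T'\to\bigoplus_sT/(T'+T_s).
$$
The first is $D_{M,M^\perp/M}$. It is injective, hence bijective since
$\chi(\alpha,\beta)=0$. So the second is bijective too. Move each flag by
an element of the unipotent radical of the stabilizer of $M$, so that it
becomes compatible with a fixed decomposition $M\oplus W\oplus M'$. This
radical acts trivially on $T'$ and on $T/T'$, so the two maps do not
change. The new point is therefore split and transverse.
\end{proof}

\section{About the cohomology of isotropic Grassmannians}\label{sec:BC}

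\para
We keep the notation $\alpha,\bar\alpha,\beta$ of Paragraph~\ref{par:iso}.
As in \cite{Res}, let $I_0\in\Part(r,N-r)$ record the positions of the
elements of $I$ in $[1;N]\setminus\bar I$, and let $I_2\in\Part(r,2r)$
record their positions in $I\cup\bar I$. Then
$$
c_{I_0J_0K_0}=c(\alpha,\beta),\qquad c_{I_2J_2K_2}=c(\alpha,\bar\alpha).
$$
The set $I_2$ also indexes a Schubert class of the variety of maximal
isotropic subspaces of $\CC^{2r}$ in type C, and of $\CC^{2r+1}$ in type B.
In the second case we identify $[1;2r]$ with $[1;2r+1]\setminus\{r+1\}$.
Let $\alpha'$ be the triple $(I_2,J_2,K_2)$ read in this way. In \cite{Res},
the letter $e$ replaces $d$ in type B.

\begin{theo}[Ressayre]\label{th:BC}
Let $\alpha=(I,J,K)$ be a balanced triple in type B or C. The following
conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $d^\kb_\alpha=1$.
\item[\rm(ii)] $d_{\alpha'}=1$ and $c_{I_0J_0K_0}=1$.
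\item[\rm(iii)] $c_{I_2J_2K_2}=1$ and $c_{I_0J_0K_0}=1$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(iii). We have $d_\alpha=1$ and a split transverse point,
with $V=M\oplus W\oplus M'$. Proposition~\ref{prop:weight} gives a weight
that separates both $(M,W)$ and $(M,M')$. In particular
$\Mor(M,W)=\Mor(M,M')=0$, so
$$\chi(\alpha,\beta)\leq0\qquad\text{and}\qquad\chi(\alpha,\bar\alpha)\leq0.$$
A general $x\in X$ admits a subspace of shape $\alpha$, and is nonspecial
by Lemma~\ref{lem:wronski}. So the Schubert varieties $I,J,K$ of the
ordinary Grassmannian $\Gr(r,N)$ meet for all flags. By Kleiman's theorem,
their codimensions add up to at most $r(N-r)$. This says that
$\chi(\alpha,\beta)+\chi(\alpha,\bar\alpha)\geq0$. Hence both terms are
zero, and Proposition~\ref{prop:crit} gives
$c(\alpha,\beta)=c(\alpha,\bar\alpha)=1$.

\medskip
(iii)$\Rightarrow$(i). Call $(x,M)\in Y^\circ$ {\it good} if $M$,
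$M^\perp/M$ and $V/M^\perp$ are nonspecial. By Lemma~\ref{lem:wronski} and
Paragraph~\ref{par:iso}, the good points form an open set that contains a
split point. Let $(x,M_1)$ and $(x,M_2)$ be good.
Proposition~\ref{prop:crit}(c) gives $\Mor(M_1,V/M_2^\perp)=0$ and
$\Mor(M_1,M_2^\perp/M_2)=0$. Therefore
$$\Mor(M_1,V/M_2)=0.$$
Taking $M_1=M_2$, we see that good points are transverse. So $\alpha$ is
Levi-movable and $d_\alpha\geq1$. For arbitrary good $M_1$ and $M_2$, the
natural map $M_1\to V/M_2$ vanishes, so $M_1=M_2$. By (K1), $d_\alpha=1$.

\medskip
(ii)$\Leftrightarrow$(iii). Assume one of these two conditions. We will
apply the equivalence of (i) and (iii) to $\alpha'$. Let $\beta'$ be the
shape attached to $\alpha'$ as $\beta$ is to $\alpha$. The numbers
$\chi(\alpha,\bar\alpha)$, $c(\alpha,\bar\alpha)$ and $\delta$ are the same
for $\alpha'$ as for $\alpha$. Since $c(\alpha,\beta)=1$, we have
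$\chi(\alpha,\beta)=0$, and \eqref{eq:bal} gives
$\chi(\alpha,\bar\alpha)\pm\delta=0$. So $\alpha'$ is balanced if and only
if $\chi(\alpha',\beta')=0$.

Under (ii), $\alpha'$ is balanced because $d_{\alpha'}\neq0$. Under (iii),
$\chi(\alpha,\bar\alpha)=0$, so $\delta=0$. Now $\chi(\alpha',\beta')$
equals $0$ in type C and $\delta$ in type B. Thus, in both cases, $\alpha'$
is balanced and $\chi(\alpha',\beta')=0$.

Lemma~\ref{lem:levi} gives $d^\kb_{\alpha'}=d_{\alpha'}$. Also
$c(\alpha',\beta')=1$, because this number is computed in a point or in a
projective space. The equivalence of (i) and (iii) for $\alpha'$ now says
that $d_{\alpha'}=1$ if and only if $c(\alpha,\bar\alpha)=1$.
\end{proof}

In types B and C, condition \eqref{eq:one} therefore amounts to the
numerical equality \eqref{eq:bal} together with (iii). In type A it reads
$c_{IJK}=1$. Theorem~\ref{th:algo} decides these conditions inductively.
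With Theorem~\ref{th:BKR}, this is the cohomology free description of the
minimal inequalities in the three types.

\para{\bf Examples.}
In type A, take $N=3$ and $\alpha=(\{2\},\{2\},\{3\})$. The unique solution
is the line $M=E^1_2\cap E^2_2$, and $F$ is the cross product of the
equations of the two planes. Proposition~\ref{prop:weight} becomes the
familiar inequality
$$
\theta(S)=\dim(S\cap E^1_2)+\dim(S\cap E^2_2)-\dim S\ \leq\ \dim(S\cap M).
$$

In type B, it matters that $d_{\alpha'}$ is computed in $\CC^{2r+1}$. Take
$N=5$ and $I=J=K=\{4\}$, which is the hyperplane class of the three
dimensional quadric. Then $d^\kb_\alpha=2$ and $c_{I_0J_0K_0}=1$, while
$d_{\alpha'}=c_{I_2J_2K_2}=0$, in agreement with the theorem. The
homogeneous space of $\SO_2$ would be a point, and would give the
coefficient $1$.

\end{document}
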